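\documentclass[preprint,showkeys]{revtex4}
\usepackage{hyperref}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Optimal Swampland Bounds and Stable $f(R)$ Inflation on the Brane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inflation on a Randall--Sundrum brane can proceed on a steep potential, and the $R+\gamma R^{p}$ model has been proposed on this basis as a way to meet the swampland criteria. In this paper, we treat all $f(R)$ models with $f_{RR}>0$ and a Minkowski vacuum, at any brane tension. We first show that stability bounds the rate at which the scalaron potential can steepen. This gives a lower bound on the tensor-to-scalar ratio $r$ in terms of the de Sitter constant $c$, the spectral index and the number of e-folds $N$. Slow roll is needed only at horizon exit. Then we prove a converse, which shows that the bound is optimal. For $r<0.035$ and $N\le60$, the best possible value of $c$ lies between $0.56$ and $0.58$, and the least possible field excursion is about $0.57M_{pl}$. The value $c=1$ requires $r>0.054$ and is excluded, for the refined conjecture as well as the original one. Finally, we give an explicit stable model with $M_{pl}|V'|/V>0.4$ on its whole field space, $\Delta\phi\simeq0.68M_{pl}$, $N\simeq55$, $n_s\simeq0.971$ and $r\simeq0.033$.
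\end{abstract}

\maketitle

\section{Introduction}

In recent years, the swampland program has become a common test for inflation models. Its aim is to separate the effective theories that can be completed into quantum gravity, the landscape, from those that cannot, the swampland \cite{Vafa}. Two of its conjectural criteria act directly on the inflaton $\phi$ and its potential $V$. The distance criterion \cite{OV,Agrawal} restricts the field excursion,
\begin{equation}\label{dist}
\frac{\Delta\phi}{M_{pl}}<\Delta\sim\mathcal O(1),
\end{equation}
and the de Sitter (dS) criterion \cite{Obied} requires a steep potential wherever $V>0$,
\begin{equation}\label{dS}
M_{pl}\frac{|V'|}{V}\ge c\sim\mathcal O(1).
\end{equation}
Here $M_{pl}$ is the reduced Planck mass, which we set to one, and a prime denotes $d/d\phi$. The refined dS criterion \cite{GK,OPSV} asks that, at each point, either (\ref{dS}) holds or
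\begin{equation}\label{ref}
\frac{V''}{V}\le-c',\qquad c'>0.
\end{equation}
The constants are not known. Values of $c$ often considered are $\sqrt{2/3}$ \cite{BV}, $1$, and $\sqrt2$ \cite{Rudelius}. It is therefore useful to know exactly which constants a class of models can support.

In general relativity, single-field slow-roll inflation is in conflict with (\ref{dS}) \cite{Agrawal,KVV}. On a Randall--Sundrum brane \cite{RS}, the larger Hubble friction relaxes this conflict. This has been studied for quintessential \cite{BH}, monomial \cite{LNC}, hilltop \cite{Lin} and other small-field potentials \cite{OVP}. The recent analysis of Ref.~\cite{NPSS} finds that monomials with a small fractional power can meet the local criteria together with current data. It also stresses that on the brane $r$ alone does not fix the slope. These works examine one family of potentials at a time.

For $f(R)$ gravity without a brane, the criteria were studied in Refs.~\cite{AB,BCG}, and Artymowski and Ben-Dayan \cite{AB} found them to be incompatible with viable $f(R)$ inflation. Sadeghi, Pourhassan, Noori Gashti and Upadhyay \cite{SPNU} then placed the scalaron potential of $R+\gamma R^p$ on the brane. For $\gamma=1$ and in the high-energy limit, they reported ranges of parameters compatible with both the criteria and Planck 2018. They left other values of $\gamma$ and other models open.

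The purpose of this paper is to answer the question of Ref.~\cite{SPNU} for all stable $f(R)$ models and all tensions. We show that the stability condition $f_{RR}>0$ supplies the relation between $r$ and the slope that is missing for a general brane potential. Our main result is the inequality (\ref{main}), together with a converse that makes it optimal. To our knowledge, no bound valid for this whole class has been given before.

In section \ref{sec2}, we collect the cosmological parameters on the brane and put them in a form valid at any tension. In section \ref{sec3}, we derive the bounds for $f(R)$ models, prove their converse, and compare them with the data. Section \ref{sec4} summarizes the results.

\section{Inflation Model on the Brane}\label{sec2}

We consider a canonical scalar confined to a brane of tension $\Lambda$, with no dark radiation. The background equations are \cite{BDEL,MWBH}
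\begin{equation}\label{bg}
H^2=\frac{\rho}{3}\left(1+\frac{\rho}{2\Lambda}\right),\qquad
\rho=\frac{\dot\phi^2}{2}+V,\qquad
\ddot\phi+3H\dot\phi+V'=0.
\end{equation}
They imply
\begin{equation}\label{epsH}
\epsilon_H\equiv-\frac{\dot H}{H^2}=\frac32\dot\phi^2\left(\frac1\rho+\frac1{2\Lambda+\rho}\right),
\end{equation}
and inflation ends when $\epsilon_H=1$. It is convenient to introduce
\begin{equation}\label{vars}
\lambda=\frac{V'}{V},\qquad \kappa=-\frac{\lambda'}{\lambda^2},\qquad
z=\left(1+\frac{V}{2\Lambda}\right)^{-1},\qquad \tau=\ln\frac{V_*}{V},
\end{equation}
where a star marks the horizon exit of the pivot scale. General relativity is the limit $z\to1$, and the high-energy regime is $z\ll1$. From the definitions,
\begin{equation}\label{flow}
\frac{d\ln\lambda}{d\tau}=\kappa,\qquad \frac{dz}{d\tau}=z(1-z),\qquad \frac{V''}{V}=\lambda^2(1-\kappa).
\end{equation}
Thus $\kappa$ measures how fast the slope grows as the field rolls down.

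The slow-roll parameters and the slow-roll number of e-folds of Ref.~\cite{MWBH} become
\begin{equation}\label{sr}
\epsilon=\lambda^2z\left(1-\frac z2\right),\qquad \eta=\lambda^2z(1-\kappa),\qquad
N=\int_0^{\tau_e}\frac{d\tau}{\lambda^2z},
\end{equation}
where $\tau_e$ is the first point at which $\epsilon=1$. We write $X=\lambda_*^2z_*$. At leading order in slow roll, the scalar spectrum and its index are \cite{MWBH}
\begin{equation}\label{ns}
P_R=\frac{V_*}{12\pi^2\lambda_*^2z_*^3},\qquad
1-n_s=6\epsilon_*-2\eta_*=X\,(4+2\kappa_*-3z_*).
\end{equation}
The tensor spectrum is $2H^2\mathcal F^2/\pi^2$, where $\mathcal F^{-2}=\sqrt{1+x^2}-x^2\sinh^{-1}(1/x)$ and $x^2=6H^2/\Lambda$ \cite{LMW}. Hence
\begin{equation}\label{rdef}
r=8Xz_*\mathcal F^2 .
\end{equation}

We need simple bounds on $\mathcal F$. Put $w=\sqrt{1+x^2}=2/z_*-1\ge1$. Then $\sinh^{-1}(1/x)=\coth^{-1}w$, and expanding in $1/w$ gives
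\begin{equation}
\frac{w}{\mathcal F^2}=\sum_{k=0}^\infty\frac{2\,w^{-2k}}{(2k+1)(2k+3)} .
\end{equation}
The coefficients are positive and sum to one, and the first is $2/3$. So the sum lies between $2/3$ and $2/3+1/(3w^2)$. Since $3w^3/(2w^2+1)\ge(3w-1)/2$ for $w\ge1$, we get $(3w-1)/2\le\mathcal F^2\le3w/2$. Therefore, at any tension,
\begin{equation}\label{rbox}
8X(3-2z_*)\le r\le8X\left(3-\tfrac32z_*\right)<24X .
\end{equation}
In particular $r\ge16\epsilon_*$.

The relations (\ref{ns}) and (\ref{rdef}) are the standard leading-order ones. They omit higher slow-roll orders, including the corrections from mixing with bulk metric modes \cite{KMRWH}. All our statements about $n_s$ and $r$ are made at this order.

\section{Stable $f(R)$ gravitational models on the brane}\label{sec3}

We define the model as in Ref.~\cite{SPNU}. The function $f(R)$ determines the Einstein-frame scalaron and its potential,
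\begin{equation}\label{EF}
F\equiv f_R=e^{b\phi},\qquad b=\sqrt{\frac23},\qquad V=\frac{U}{2F^2},\qquad U=Rf_R-f,
\end{equation}
and this scalar is the brane inflaton of section \ref{sec2}. We assume $f(0)=0$ and $f_R(0)=1$, so that $\phi=0$ is a Minkowski vacuum. We call $f$ \emph{stable} if it is twice continuously differentiable with $f_{RR}>0$ for $R>0$. This is the usual condition against the Dolgov--Kawasaki instability \cite{DK,Faraoni}. We take $\Delta\phi=\phi_*$, the distance from horizon exit to the vacuum.

For a stable model, $U>0$ when $R>0$, and we can define a local degree
\begin{equation}
P(R)=\frac{R^2f_{RR}}{Rf_R-f}>0.
\end{equation}
For $2\le p\le\infty$, let $\mathcal S_p$ be the class of stable models with $P(R)\le p$ for all $R>0$. The model $R+\gamma R^p$ with $\gamma>0$ has $P\equiv p$. Every sum $R+\sum_k\gamma_kR^{p_k}$ with $\gamma_k>0$ and $1<p_k\le p$ belongs to $\mathcal S_p$. The class $\mathcal S_\infty$ contains all stable models. We use the abbreviations
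\begin{equation}
q=\frac{p}{p-1}\in[1,2],\qquad m=2-q\in[0,1],
\end{equation}
with $q=m=1$ for $p=\infty$.

First, we express stability in terms of the potential. Since $dU/dF=R$ and $d^2U/dF^2=1/f_{RR}$, differentiating (\ref{EF}) gives the standard inverse relations \cite{KW}
\begin{equation}\label{inv}
R=2FV\left(2+\frac\lambda b\right),\qquad f=2F^2V\left(1+\frac\lambda b\right).
\end{equation}
One more derivative gives the known expression for $V''$ (see, e.g., Ref.~\cite{AB}) in the form
\begin{equation}\label{key}
V''+3bV'+2b^2V=\frac{1}{3f_{RR}}=\frac{(\lambda+2b)^2}{P}\,V .
\end{equation}
Using (\ref{flow}), this reads
\begin{equation}\label{kap}
\kappa=\frac{(\lambda+b)(\lambda+2b)}{\lambda^2}-\frac{(\lambda+2b)^2}{P\lambda^2}.
\end{equation}
Consequently $P\le p$ is equivalent to
\begin{equation}\label{kp}
\kappa\le\kappa_p(\lambda)\equiv\frac{(\lambda+mb)(\lambda+2b)}{q\lambda^2},
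\end{equation}
and $f_{RR}>0$ is equivalent to $\kappa<\kappa_\infty(\lambda)$. For $\lambda>0$, the function $\kappa_p$ decreases with $\lambda$, increases with $p$, and exceeds $1/q\ge1/2$. Also, $U=\int_1^FR\,dF\le R(F-1)$, so $2+\lambda/b=RF/U\ge F/(F-1)$. Hence $\lambda\to+\infty$ as $\phi\to0^+$.

A monomial $V\propto\phi^n$ has $\kappa=1/n$. For $n<1$ it violates (\ref{kp}) at large $\lambda$, so the viable potentials of Refs.~\cite{LNC,NPSS} are not scalaron potentials of any stable model.

Equality in (\ref{kp}) holds for $R+\gamma R^p$, for which
\begin{equation}\label{Rp}
V=V_0\,e^{-2b\phi}\left(e^{b\phi}-1\right)^q,\qquad
V_0=\frac{(p-1)\gamma^{1-q}}{2p^{q}},\qquad
\lambda=b\left(\frac{q}{1-e^{-b\phi}}-2\right).
\end{equation}
This exact slope differs from the expression used in Ref.~\cite{SPNU}. With it, $n_s$ and $r$ at fixed $p$ and $N$ depend on $V_0/\Lambda$, so we do not recover the independence of $\Lambda$ reported there.

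Now we compare an arbitrary model in $\mathcal S_p$ with (\ref{Rp}). Assume that $V'>0$ on $0<\phi\le\phi_*$ and that $\epsilon_*<1$. The first condition is automatic if (\ref{dS}) holds on this interval, because $\lambda$ is continuous and is positive near the vacuum. Let $\bar\lambda(\tau)$ solve
\begin{equation}\label{ext}
\frac{d\ln\bar\lambda}{d\tau}=\kappa_p(\bar\lambda),\qquad\bar\lambda(0)=\lambda_* .
\end{equation}
This is the slope of (\ref{Rp}), with $V_0$ chosen to give the same $V_*$ at the same $\lambda_*$. By (\ref{flow}), (\ref{kp}) and the comparison theorem for scalar differential equations,
\begin{equation}\label{comp}
\lambda(\tau)\le\bar\lambda(\tau)\qquad(\tau\ge0).
\end{equation}
The function $z(\tau)$ is common to the two models. We obtain three bounds.

The first concerns the tilt. From (\ref{ns}) and (\ref{kp}),
\begin{equation}\label{B1}
1-n_s\le X\,[h_p(\lambda_*)-3z_*],\qquad h_p\equiv4+2\kappa_p .
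\end{equation}

The second concerns the excursion. Since $d\phi=-d\tau/\lambda$,
\begin{equation}\label{B2}
\Delta\phi\ge\int_0^\infty\frac{d\tau}{\bar\lambda}
=\int_{\lambda_*}^\infty\frac{q\,dt}{(t+mb)(t+2b)}
=\frac1b\ln\frac{\lambda_*+2b}{\lambda_*+mb}\equiv d_p(\lambda_*).
\end{equation}

The third concerns the duration. The function $\bar\epsilon=\bar\lambda^2z(1-z/2)$ increases strictly to infinity, so it equals one at a unique point $\bar\tau_e$. By (\ref{comp}), $\epsilon\le\bar\epsilon$, and (\ref{sr}) gives
\begin{equation}\label{B3}
N\ge N_p(\lambda_*,z_*)\equiv\int_0^{\bar\tau_e}\frac{d\tau}{\bar\lambda^2z}.
\end{equation}

A general $f$ may have features that interrupt slow roll after horizon exit. We now show that (\ref{B3}) still holds when $N=\int H\,dt$ is computed from the exact equations (\ref{bg}) up to $\epsilon_H=1$. Put $u=-\dot\phi$. We assume only that the field is rolling down and is not decelerating at horizon exit, that is, $0<3H_*u_*\le V'_*$. In slow roll, $\dot u/(Hu)=\epsilon_*-\eta_*=(1-n_s)/2-2\epsilon_*$. As $r\ge16\epsilon_*$, the assumption holds whenever $r<4(1-n_s)$, which the data satisfy by a wide margin.

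Define
\begin{equation}
H_0^2=\frac{V}{3z},\qquad \bar u=\frac{\bar\lambda V}{3H_0},\qquad\text{so that}\qquad \bar u^2=\frac{\bar\lambda^2Vz}{3}.
\end{equation}
By (\ref{flow}) and (\ref{ext}), $d\ln\bar u^2/d\tau=2\kappa_p(\bar\lambda)-z>0$. The speed $u$ stays positive, because $\dot u=V'>0$ at any zero of $u$. Hence $\dot\tau=\lambda u>0$, $\bar u$ increases with time, and $H>H_0$. Initially $u<\bar u$. At a first time with $u=\bar u$ we would have
\begin{equation}
\dot u=\lambda V-3Hu<\bar\lambda V-3H_0\bar u=0<\dot{\bar u},
\end{equation}
which is impossible for $u$ reaching $\bar u$ from below. So $u<\bar u$ throughout. Using $\rho\ge V$ in (\ref{epsH}), we obtain
\begin{equation}
\epsilon_H<\frac32\bar u^2\,\frac{2-z}{V}=\bar\epsilon,\qquad
\frac{dN}{d\tau}=\frac{H}{\lambda u}>\frac{H_0}{\bar\lambda\bar u}=\frac1{\bar\lambda^2z}.
\end{equation}
Inflation therefore cannot end before $\bar\tau_e$, and (\ref{B3}) follows.

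Next, we put (\ref{B3}) in closed form. Define
\begin{equation}\label{gdef}
g_p(\lambda_*)=\int_0^\infty e^{-\tau}\frac{\lambda_*^2}{\bar\lambda^2}\,d\tau
=\int_0^\infty\exp\left[-\tau-2\int_0^\tau\kappa_p(\bar\lambda)\,d\tau'\right]d\tau .
\end{equation}
The last form shows that $g_p$ increases with $\lambda_*$, since $\bar\lambda$ increases with its initial value and $\kappa_p$ is decreasing. Equation (\ref{ext}) integrates to $e^{-\tau}=Y(\bar\lambda)/Y(\lambda_*)$, where $Y(t)=(t+mb)^m/(t+2b)^2$. Thus
\begin{equation}
g_p(\lambda)=\frac{q\lambda^2}{Y(\lambda)}\int_\lambda^\infty\frac{Y(t)\,dt}{t\,(t+mb)(t+2b)} .
\end{equation}
For the class of all stable models, with $\ell=\lambda/b$,
\begin{equation}\label{ginf}
g_\infty=\frac{\ell^2}{8(\ell+1)}\left[(\ell+2)^2\ln\left(1+\frac2\ell\right)-2\ell-6\right],\qquad
h_\infty=6+\frac6\ell+\frac4{\ell^2}.
\end{equation}

We have $1/z=e^{-\tau}/z_*+1-e^{-\tau}$ and $\bar\lambda^2\ge\lambda_*^2e^{2\tau/q}$. The integral in (\ref{B3}), extended to infinity, therefore exceeds $g_p/X$ by at most $\lambda_*^{-2}\int_0^\infty(1-e^{-\tau})e^{-2\tau/q}d\tau$. For $\tau\ge\bar\tau_e$ we have $\bar\lambda^2z\ge e^{2(\tau-\bar\tau_e)/q}$, so the part beyond $\bar\tau_e$ is at most $q/2$. This gives
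\begin{equation}\label{Nbox}
\frac{g_p(\lambda_*)}{X}-\frac q2\le N_p\le\frac{g_p(\lambda_*)}{X}+\frac{q^2}{2(q+2)\lambda_*^2}.
\end{equation}

Now let $\lambda_*\ge c$ and $n_s<1$. Since $h_p$ decreases and $g_p$ increases, (\ref{B1}), (\ref{B3}) and (\ref{Nbox}) give $X\ge X_0$, with $X_0$ defined below. Moreover, $z_*\le\min(1,X/c^2)$. By (\ref{rbox}), $r\ge8X(3-2X/c^2)$ if $X\le c^2$, and $r\ge8c^2$ otherwise. The first expression is concave in $X$ and equals $8c^2$ at both $X=c^2/2$ and $X=c^2$. If $X_0\le c^2/2$, its minimum on $[X_0,c^2]$ is thus at $X_0$ and is at most $8c^2$. We arrive at the main result.

\emph{Let $f\in\mathcal S_p$, with $V'>0$ between the vacuum and horizon exit and $V'/V\ge c$ at horizon exit. Then, at any brane tension,}
\begin{equation}\label{main}
r\ge24X_0\left(1-\frac{2X_0}{3c^2}\right),\qquad
X_0=\max\left\{\frac{1-n_s}{h_p(c)},\ \frac{g_p(c)}{N+q/2}\right\},
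\end{equation}
\emph{provided $X_0\le c^2/2$.} Either entry of the maximum may be used alone. The proviso holds in all the applications below.

We turn to the converse, which shows that (\ref{B1}) and (\ref{B3}) are the only restrictions on $n_s$ and $N$.

\emph{Let $0<c<\lambda_*<\sqrt2$ and $0<z_*<1$. Let $n_s$ and $N$ satisfy (\ref{B1}) and (\ref{B3}) strictly. Then there are a smooth $f\in\mathcal S_p$ and a tension $\Lambda$ that realize $\lambda_*$, $z_*$, $n_s$, the slow-roll value $N$ and any given $P_R$, and for which $|V'|/V>c$ wherever $V>0$.}

To construct $f$, let $\chi$ be a smooth nondecreasing function with $\chi(t)=0$ for $t\le0$ and $\chi(t)=1$ for $t\ge1$. The given $n_s$ fixes $\kappa_*$ through (\ref{ns}), and $\theta_*\equiv\kappa_*/\kappa_p(\lambda_*)<1$ by hypothesis. For $0\le\theta_1<1$ and $0<\sigma<T$, solve
\begin{align}
\frac{d\ln\lambda}{d\tau}&=[1-\chi(\tau-T)]\,\theta(\tau)\,\kappa_p(\lambda)+\chi(\tau-T)\,\kappa_2(\lambda),\qquad\lambda(0)=\lambda_*,\label{constr}\\
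\theta(\tau)&=\theta_*\,\chi(1+\tau/\sigma)\,[1-\chi(\tau/\sigma)]+\theta_1\,\chi(\tau/\sigma).\nonumber
\end{align}
The slope is constant for $\tau\le-\sigma$, changes by $O(\sigma)$ on $[-\sigma,\sigma]$, and is nondecreasing afterwards. For small $\sigma$ it therefore exceeds $c$ everywhere. As $\theta<1$, we have $\kappa\le\kappa_p$ and $\kappa<\kappa_\infty$.

Set $\phi=\int_\tau^\infty d\tau'/\lambda$ and $V=V_*e^{-\tau}$, and define $R$ and $f$ by (\ref{inv}). Then $df=F\,dR$, and
\begin{equation}
\frac{dR}{dF}=3V\lambda^2(\kappa_\infty-\kappa)>0 .
\end{equation}
So $f$ is a smooth function of $R$ with $f_{RR}>0$ and $P\le p$. For $\tau\ge T+1$ we have $P=2$, which means that $\sqrt U$ is linear in $F$. Since $U\to0$ as $F\to1$, this gives $f=R+\gamma R^2$ near $R=0$, for some $\gamma>0$. We keep this form for $R<0$, as far as $f_R>0$. There (\ref{inv}) gives $\lambda<-2b$, so $|\lambda|>c$. As $\tau\to-\infty$, both $\phi$ and $R$ tend to infinity. The field space is thus the whole real line.

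It remains to adjust $N$. Take $T>\max(2N,\bar\tau_e+1)$. If $\theta_1=0$ and $\sigma$ is small, then $\lambda^2<2$ on $[0,T]$. Hence $\epsilon<1$ there, and the number of e-folds exceeds $T/2>N$. If $\sigma\to0$ and $\theta_1\to1$, then $\lambda\to\bar\lambda$ uniformly on $[0,T]$, and the number of e-folds tends to $N_p<N$. For small fixed $\sigma$, this number is continuous in $\theta_1$, because $\epsilon<1$ on $[0,\sigma]$ and $d\epsilon/d\tau>0$ afterwards. Some $\theta_1$ therefore gives exactly $N$. Finally, rescaling $V$ and $\Lambda$ by a common factor changes $P_R$ by that factor and preserves $\lambda_*$, $z_*$, $n_s$ and $N$. This completes the construction.

In the limit $\sigma\to0$, $\theta_1\to1$, $T\to\infty$, the excursion also tends to $d_p(\lambda_*)$. This follows by dominated convergence, since $1/\lambda\le{\rm const}\times e^{-\tau/4}$ for $\theta_1\ge1/2$. So (\ref{B2}) and (\ref{B3}) can be approached together. By (\ref{rbox}) and (\ref{Nbox}), for fixed $c<\sqrt2$ the closed form (\ref{main}) is sharp up to a relative error of order $1/N+(1-n_s)$.

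One might hope to avoid (\ref{main}) by using the refined criterion. Let $f$ be stable with $f_R$ unbounded, so that $\phi$ covers $(0,\infty)$. Suppose that (\ref{dS}) or (\ref{ref}) holds at each $\phi>0$, and that $\lambda<c$ somewhere. Since $\lambda\to+\infty$ at the vacuum, $\lambda$ takes a value in $(0,c)$. While $|\lambda|<c$, the condition (\ref{ref}) must hold, and so $\lambda'=V''/V-\lambda^2\le-c'$. Hence $\lambda$ falls to $-c$ within a finite field range. Along the way, (\ref{key}) gives $-3b\lambda-2b^2<V''/V\le-c'$. Letting $\lambda\to-c$, we find $c'+\sqrt6\,c\le4/3$. In other words,
\begin{equation}\label{refthm}
c'+\sqrt6\,c>\frac43\quad\Longrightarrow\quad\frac{V'}{V}\ge c\quad\text{for all }\phi>0 .
\end{equation}
For such constants the refined criterion is no weaker than the original one. The same threshold was found in Ref.~\cite{AB} for the family $R+\gamma R^p$, and (\ref{refthm}) extends it to the whole stable class.

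We can now compare with the observable data. Planck, ACT, SPT and BICEP/Keck give $n_s=0.9682\pm0.0032$ and $r<0.034$. Adding DESI gives $n_s=0.9728\pm0.0029$ and $r<0.035$. The limits on $r$ are at $95\%$ confidence \cite{Balkenhol}. We use the union of the $2\sigma$ ranges,
\begin{equation}\label{data}
0.9618\le n_s\le0.9786,\qquad r<0.035 .
\end{equation}
Table \ref{tab} evaluates (\ref{main}) and (\ref{ginf}) for the class of all stable models.

\begin{table}[h]
\caption{Lower bounds on $r$ for every stable $f(R)$ model at any tension, rounded down. The fourth column uses only $N\le60$. The fifth uses only $n_s\le0.9786$.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$c$ & $g_\infty(c)$ & $h_\infty(c)$ & bound from $N$ & bound from $n_s$\\
\hline
$0.50$ & $0.0778$ & $26.46$ & $0.0307$ & $0.0193$\\
$0.58$ & $0.0891$ & $22.37$ & $0.0352$ & $0.0229$\\
$\sqrt{2/3}$ & $0.1180$ & $16$ & $0.0467$ & $0.0320$\\
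$0.91$ & $0.1277$ & $14.60$ & $0.0505$ & $0.0351$\\
$1$ & $0.1364$ & $13.57$ & $0.0540$ & $0.0378$\\
$\sqrt2$ & $0.1685$ & $10.80$ & $0.0667$ & $0.0475$
\end{tabular}
\end{ruledtabular}
\end{table}

For $N\le60$, the table and (\ref{B2}) give
\begin{equation}\label{ceiling}
c\le\lambda_*<0.58,\qquad\Delta\phi>d_\infty(0.58)>0.56 .
\end{equation}
By (\ref{refthm}), the refined criterion with $c\ge0.58$ is also excluded, for every $c'>0$, when $f_R$ is unbounded. With no assumption on $N$, the tilt alone gives $c<0.91$. The value $c=1$ fails both tests, since it needs $N>92$ as well as $n_s>0.9786$.

Inflation on the branch $R<0$ of a model with $f_{RR}>0$ does not help. There $\lambda<-2b$, so $\kappa<1$ by (\ref{kap}). Then (\ref{ns}) and (\ref{rbox}) give $r>\frac83(1-n_s)>0.057$.

The numbers in (\ref{ceiling}) are nearly attained. Take $p=\infty$, $\lambda_*=0.56$ and $X=1.455\times10^{-3}$. Then $g_\infty=0.08635$ and $h_\infty=23.25$. Equations (\ref{rbox}) and (\ref{Nbox}) give $r<0.035$ and $N_\infty<59.9$, and (\ref{B1}) holds strictly for $n_s\ge0.9662$. By the converse, every $c<0.56$ is realized on the whole field space, with $N\le60$ and with $\Delta\phi$ as close as we wish to $d_\infty(0.56)=0.570$. Therefore
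\begin{equation}\label{best}
0.56\le\sup c\le0.58,\qquad 0.56\le\inf\Delta\phi\le0.571,
\end{equation}
where the extrema are taken over the stable models above that satisfy (\ref{data}) with $N\le60$.

The same formulas settle the case of $R+\gamma R^p$, for every $\gamma>0$ and every $\Lambda$. Using (\ref{data}) and only the tilt entry of (\ref{main}), we find
\begin{equation}
\lambda_*<0.18,\quad\Delta\phi>2.8\quad\text{in }\mathcal S_2,\qquad\qquad
\lambda_*<0.49,\quad\Delta\phi>1.05\quad\text{in }\mathcal S_3 .
\end{equation}
The first class contains all powers $1<p\le2$, including the Starobinsky model \cite{Star}. For $p>2$, the slope in (\ref{Rp}) vanishes at a hilltop, so (\ref{dS}) fails there. Hence no viable member of this family satisfies (\ref{dS}) everywhere with $c\ge0.18$. On the other hand, if (\ref{dS}) is imposed only between horizon exit and the vacuum, this family is the best one. It saturates (\ref{B1}), (\ref{B2}) and the slow-roll form of (\ref{B3}). With the values of $\lambda_*$ and $X$ just used and $p\to\infty$, it gives $n_s\simeq0.966$, $r<0.035$, $58.8<N<59.9$ and $\Delta\phi\simeq0.57$. In this restricted sense the compatibility proposed in Ref.~\cite{SPNU} does hold, for large $p$ and $c\lesssim0.57$.

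The construction (\ref{constr}) fixes $n_s$ only at the pivot scale, and its running can be large when $\sigma$ is small. We therefore end with an explicit model whose tilt is nearly constant over the CMB window. With $\beta=4/5$, take
\begin{equation}\label{example}
\kappa(\lambda)=
\begin{cases}
\kappa_0=77/9, & 0.41\le\lambda\le0.6,\\
(\lambda+\beta)(\lambda+2\beta)/\lambda^2, & 0.6\le\lambda\le19,\\
\kappa_2(\lambda), & \lambda\ge20 .
\end{cases}
\end{equation}
Interpolate linearly on $[19,20]$, and on $[0.4,0.41]$ with $\kappa(0.4)=0$. This continuous function is below $\kappa_\infty$ everywhere. Indeed, $\kappa_0<\kappa_\infty(0.6)=8.79$ and $\beta<b$, and on $[19,20]$ it falls faster than $\kappa_\infty$. So (\ref{flow}) and (\ref{inv}) define a stable model, equal to $R+\gamma R^2$ near the vacuum. Its slope tends to $0.4$ from above as $\phi\to\infty$.

Choose $\lambda_*=0.45$ and $V_*/(2\Lambda)=146$, so that $z_*=1/147$ and $X=1.3776\times10^{-3}$. The slope reaches $0.6$ at $\tau_1=\kappa_0^{-1}\ln(4/3)$, after
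\begin{equation}
N_1=\frac1{\lambda_*^2}\left[\frac{1-e^{-2\kappa_0\tau_1}}{2\kappa_0}+146\,\frac{1-e^{-(2\kappa_0+1)\tau_1}}{2\kappa_0+1}\right]=18.3
\end{equation}
e-folds. On the next piece, $V=2\Lambda\mu\,y(1-y)$ and $\lambda=\beta(1-2y)/y$, where $y=1-e^{-\beta(\phi-\phi_0)}$ for a constant $\phi_0$. Matching at $y_1=4/11$ gives $\mu=610.1$. The condition $\epsilon=1$ is met at $y_e=0.0909$, where $\lambda=7.2$. This piece contributes
\begin{equation}
N_2=\frac1{\beta^2}\left[\ln(1-y)-\left(\frac12+\frac\mu8\right)\ln(1-2y)-\frac\mu4\,y(1+y)\right]_{y_e}^{y_1}=36.7 .
\end{equation}
Using also (\ref{ns}), (\ref{rbox}) and $\Delta\phi=\int_{\lambda_*}^\infty d\lambda/(\kappa\lambda^2)$, we obtain
\begin{equation}
\frac{|V'|}{V}>0.4,\qquad\Delta\phi\simeq0.68,\qquad N\simeq55,\qquad n_s\simeq0.971,\qquad r\simeq0.033 .
\end{equation}
This tilt is within $1\sigma$ of both data combinations, and $r$ is below both limits. The piece with constant $\kappa$ begins more than eight e-folds before the pivot, so it covers the CMB scales. The running there is $\alpha\simeq-(1-n_s)(2\kappa_0+1)X\simeq-7\times10^{-4}$. The amplitude $P_R=2.1\times10^{-9}$ fixes $\Lambda^{1/4}\simeq2\times10^{14}$ GeV.

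\section{Conclusions}\label{sec4}

The swampland criteria have usually been tested on the brane for one potential at a time. In this paper, we considered all stable $f(R)$ models at once, with arbitrary tension. We first showed that $f_{RR}>0$ limits how fast the scalaron potential can steepen, and that $R+\gamma R^p$ is the extremal model in the class of local degree at most $p$. A steep potential therefore needs a sizable tensor-to-scalar ratio, both to produce the observed tilt and to end inflation in time. We then proved that the resulting bounds are optimal.

With current data and $N\le60$, the best de Sitter constant is $0.57\pm0.01$, and the least excursion is about $0.57M_{pl}$. The values $c=\sqrt{2/3}$, $1$ and $\sqrt2$ are all excluded, and the refined criterion does not rescue them. Smaller constants remain possible, as the explicit model with $c=0.4$ shows. They can be tested, since $c\ge0.5$ already requires $r>0.030$.

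These results concern the setting of Ref.~\cite{SPNU}, in which the Einstein-frame scalaron is the brane inflaton and the criteria are stated in four-dimensional Planck units. The spectra are used at leading slow-roll order, so the last digits in (\ref{best}) may shift at the next order. An $f(R)$ term added to the five-dimensional action as induced gravity on the brane leads to different field equations and is not covered here.

\end{document}
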